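\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{Homology equivalences of manifolds and plus constructions in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ye's plus construction changes the fundamental group of a manifold of dimension $n\geq 5$ while controlling its homology. We extend it to arbitrary maps $X\to B$, asking for a homology cobordism from $X$ to a manifold whose map to $B$ is $k$-connected. The homological condition on the map is sufficient when $n>2k$, and this range is optimal. For even $n\leq 2k$ and coefficients in a local ring, the only further obstruction comes from bordism and the Euler characteristic. We find all dimensions and degrees in which the same is true over a subring of the rationals. For odd $n<2k$ we give a complete algebraic obstruction. One application is a version of Ye's theorem for smooth four-manifolds.
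\end{abstract}

\section{Introduction}

The purpose of this article is to extend the plus construction for manifolds from the fundamental group to the homotopy type in any range of degrees, and to find what obstructs it once that range reaches the middle dimension. We begin with the earlier results.

Kervaire \cite{Ke} realizes every finitely presented group $G$ with $H_1(G)=H_2(G)=0$ by a homology $n$-sphere, $n\geq5$. Hausmann \cite{Ha} carries out Quillen's plus construction with handles, and Guilbault and Tinsley \cite{GT} generalize it to coefficients in the group ring of a quotient group.

Ye \cite[Theorem 1.2]{Ye} unifies these constructions. Let $X$ be a closed orientable manifold of dimension $n\geq5$, let $\alpha:\pi=\pi_1(X)\to G$ be a homomorphism with $G$ and $\alpha(\pi)$ finitely presented, and let $R$ be a finitely $G$-dense ring. He assumes that $H_1(\alpha;R)$ is injective, that $H_2(\alpha;R)$ is surjective, that $R$ is a principal ideal domain or $H_1(G,\pi;R)$ is stably free, and that $X$ is spin unless $2$ is a unit of $R$. He obtains a cobordism $(W;X,Y)$ realizing $\alpha$, with $\pi_1(Y)\cong\pi_1(W)\cong G$ and $H_q(X;R)\cong H_q(W;R)$ for $q\geq2$. For $R=\Z$, Su and Ye \cite{SY} remove the injectivity assumption and relax the spin assumption. These theorems prescribe only the fundamental group. By an Euler characteristic argument of Hausmann and Weinberger \cite{HW}, Ye's theorem fails in dimension four.

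Two other theories are close to our problem. The homology surgery of Cappell and Shaneson \cite{CS} treats degree one normal maps to Poincar\'e complexes. Kreck's modified surgery \cite{Kr} compares $2m$-manifolds with $m$-connected maps to an arbitrary space $B$. For simply connected $B$, Kreck shows that bordant such manifolds with equal Euler characteristics are $h$-cobordant if $m$ is odd or if one of them splits off $S^m\times S^m$. Nagy \cite{Na} reaches the same conclusion when $m$ is even, $H_m(B)$ is free, and the intersection forms are isometric over $H_m(B)$. In our problem $B$ has any fundamental group, need not satisfy duality, and receives a map from $X$ that is highly connected only in homology.

We use Ye's class of coefficient rings.

\begin{definition}
A ring $R$ with a homomorphism $\Z[G]\to R$ is \emph{finitely $G$-dense} if the following holds. Whenever $M$ is a finitely generated right $\Z[G]$-module and $M\otimes_{\Z[G]}R\to F$ is a surjection onto a finitely generated free $R$-module, the image of $M\otimes1$ contains a basis of $F$.
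\end{definition}

Examples are the quotient rings of $\Z[G]$, the subrings of $\Q$, and the real reduced $C^*$-algebra $C^*_{\mathbb R}(G)$ (see \cite[Section 2.1]{Ye}). By Nakayama's lemma, a local ring is finitely $G$-dense for every homomorphism from $\Z[G]$. Local rings need not be commutative.

\textit{Conventions.} Manifolds are smooth and compact. Let $B$ be a connected CW complex with a stable vector bundle $\xi$, and put $G=\pi_1(B)$ and $\Lambda=\Z[G]$. A \emph{$B$-manifold} is a manifold $X$ with a map $f:X\to B$ and a stable isomorphism $TX\cong f^*\xi$. The terms $B$-cobordism and $B$-surgery refer to this structure. We regard $f$ as an inclusion by using its mapping cylinder, and call it \emph{$k$-connected} if $\pi_q(B,X)=0$ for $q\leq k$. All coefficients are pulled back from $B$. Stably free modules are finitely generated. The \emph{constant} rings are $\Z/p$, for $p$ prime, and the subrings of $\Q$. For these rings $G$ acts trivially and $\xi$ is taken to be oriented.

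Our first result concerns degrees below the middle dimension.

\begin{theorem}\label{low}
Let $k\geq1$ and $n\geq2k+1$. Suppose that $B$ has finite $k$-skeleton and that $R$ is finitely $G$-dense. Let $X$ be a connected $n$-dimensional $B$-manifold, possibly with boundary, and let $C_*=C_*(B,X;R)$ be the cellular chain complex. The following are equivalent.
\begin{enumerate}
\item[(i)] The module $\partial C_{k+1}\subset C_k$ is stably free.
\item[(ii)] There is a $B$-cobordism $(W;X,Y)$, formed by attaching handles of indices $1,\dots,k+1$ away from $\partial X$, such that $W\to B$ and $Y\to B$ are $k$-connected and
\[
H_q(W,X;R)\xrightarrow{\ \cong\ }H_q(B,X;R)\quad(q\leq k),\qquad H_q(W,X;R)=0\quad(q>k).
\]
\end{enumerate}
They hold if $R$ is a principal ideal domain, or if $H_q(B,X;R)$ is stably free for all $q\leq k$.
\end{theorem}

Ye's theorem follows from the case $k=2$, with $B=BG\times BSpin$ or $BG\times BSO$ (Corollary \ref{ye}).

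To go further, assume that $R$ has an involution compatible with the involution $\bar g=w(g)g^{-1}$ of $\Lambda$, where $w$ is the orientation character of $\xi$. We then call $R$ a \emph{ring with involution}. Constant rings are of this kind.

\begin{definition}
Let $k\geq2$ and let $X$ be a closed connected $B$-manifold. A \emph{$k$-plus construction} on $X$ over $R$ is a $B$-cobordism $(W;X,Y)$ such that $H_*(W,X;R)=0$, the map $\pi_1(W)\to G$ is an isomorphism, and $Y\to B$ is $k$-connected.
\end{definition}

Consider the following two conditions.
\begin{enumerate}
\item[(H)] $H_q(B,X;R)=0$ for $q\leq k$.
\item[(E)] $X$ is $B$-cobordant to some $Y$ such that $Y\to B$ is $k$-connected and $\chi(Y)=\chi(X)$.
\end{enumerate}
A $k$-plus construction also has $H_*(W,Y;R)=0$ by duality, so (H) is necessary. Condition (E) is necessary if $n$ is odd, or if $R$ is local or constant. It does not involve $R$. For $n>2k$, Theorem \ref{low} says that (H) is sufficient.

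In the next three theorems $k\geq 2$, the complex $B$ has finite $k$-skeleton, and $X$ is a closed connected $n$-dimensional $B$-manifold.

\begin{theorem}\label{even}
Let $n$ be even with $4\leq n\leq2k$, and assume \textup{(H)}.
\begin{enumerate}
\item[(i)] If $R$ is a local ring with involution, then $X$ has a $k$-plus construction if and only if \textup{(E)} holds.
\item[(ii)] The same is true for $R\subset\Q$, provided that $n<2k$ or $k$ is odd.
\item[(iii)] Let $R\subset\Q$ and $n=2k$ with $k$ even. Then $X$ has a $k$-plus construction if it is $B$-cobordant to some $Y$ with $Y\to B$ $k$-connected and $\chi(Y)<\chi(X)$. If $H_k(B;R)$ is torsion-free, then $X$ has one if and only if \textup{(E)} holds for some $Y$ admitting an isometry
\[
H_k(X;R)/\mathrm{torsion}\cong H_k(Y;R)/\mathrm{torsion}
\]
that commutes with the maps to $H_k(B;R)$.
\end{enumerate}
\end{theorem}

In odd dimensions there is a further obstruction. Let $Z$ be a $B$-manifold of dimension $2m\geq6$ with $Z\to B$ $m$-connected. The $\Lambda$-module $Q(Z)=\pi_{m+1}(B,Z)$ carries Wall's intersection and self-intersection forms $(\lambda,\mu)$. For any such quadratic module $Q$, let $Q_R$ be the quotient of $Q\otimes_\Lambda R$ by the radical of $\lambda$. An \emph{$R$-lagrangian} is a family $x_1,\dots,x_r\in Q$ with $\lambda(x_i,x_j)=0$ and $\mu(x_i)=0$ such that
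\begin{equation}\label{lag}
0\to R^r\xrightarrow{(x_i)}Q_R\xrightarrow{(\lambda(x_i,-))}R^r\to0
\end{equation}
is exact. This adapts the presubkernels of \cite{CS}.

\begin{theorem}\label{odd}
Let $n=2m-1$ with $5\leq n<2k$, and let $R$ be a finitely $G$-dense ring with involution. Assume \textup{(H)} and \textup{(E)}. Choose any $B$-cobordism $(Z;X,Y)$ with $Y\to B$ $k$-connected and $Z\to B$ $m$-connected. Then $X$ has a $k$-plus construction if and only if $Q(Z)\oplus Q_0$ has an $R$-lagrangian for some nonsingular $(-1)^m$-quadratic form $Q_0$ on a finitely generated free $\Lambda$-module.
\end{theorem}

All the case distinctions in these statements are needed.

\begin{theorem}\label{sharp}
Fix $n\geq4$, $k\geq2$ and a constant ring $R$.
\begin{enumerate}
\item[(i)] Condition \textup{(H)} implies the existence of a $k$-plus construction, for all $B$, $\xi$ and $X$, if and only if $n>2k$.
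\item[(ii)] Conditions \textup{(H)} and \textup{(E)} together imply it, for all $B$, $\xi$ and $X$, with exactly two exceptions:
\begin{enumerate}
\item[(a)] $n$ is odd and $n<2k$;
\item[(b)] $n=2k$, the integer $k$ is even, and $R$ is not local.
\end{enumerate}
\end{enumerate}
\end{theorem}

For even $n\leq2k$ we do not treat twisted coefficient rings that are not local. Also, for nonlocal $R$, Theorem \ref{even}(iii) does not decide the case where $H_k(B;R)$ has torsion and $\chi(X)$ is the least possible value of $\chi(Y)$.

We give the following applications.
\begin{itemize}
\item Ye's theorem holds without finite presentability of $\alpha(\pi)$ (Corollary \ref{ye}).
\item For smooth four-manifolds and $R=\Z/p$, $\Z_{(p)}$ or $\Q$, an inequality of Hausmann--Weinberger type is the only obstruction to Ye's construction. For $R=\Z$ the strict inequality is sufficient (Corollary \ref{four}).
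\item Homology spheres and zero-in-the-spectrum examples can be built with highly connected universal covers (Corollary \ref{zero}).
\end{itemize}

Section 2 collects facts on duality, surgery and quadratic forms. The four theorems are proved in Sections 3 to 6, and Section 7 contains the applications.

\section{Preliminary results}

\subsection{Homology and duality with coefficients}

\begin{lemma}\label{hur}
Let $M\to B$ be $j$-connected, $j\geq1$. Then $\pi_{j+1}(B,M)\to H_{j+1}(B,M;\Lambda)$ is onto, it is an isomorphism if $j\geq2$, and
\[
H_{j+1}(B,M;R)=H_{j+1}(B,M;\Lambda)\otimes_\Lambda R.
\]
If $X\subset M$ and $H_q(B,X;R)=0$ for $q\leq j$, then $H_q(M,X;R)=0$ for $q<j$, and the image of $\pi_{j+1}(B,M)$ generates $H_j(M,X;R)$.
\end{lemma}

\begin{proof}
Apply the relative Hurewicz theorem in the universal cover of $B$. The formula holds because $C_*(B,M;\Lambda)$ is a free complex that is exact in degrees at most $j$. The last assertion comes from the sequence of the triple $(B,M,X)$.
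\end{proof}

Let $R$ be a ring with involution and $(W;X,Y)$ a $d$-dimensional $B$-cobordism relative to the boundary. By Poincar\'e duality \cite[Chapter 2]{W}, the complex $C_*(W,Y;R)$ is chain equivalent to the $R$-dual of $C_{d-*}(W,X;R)$. Thus one is acyclic if and only if the other is. In that case we call $W$ an \emph{$R$-homology cobordism}. If $d$ is odd and $X,Y$ are closed, then $2\chi(W)=\chi(X)+\chi(Y)$.

\subsection{Surgery over $B$}

The following facts are in Wall \cite[Chapters 1 and 5]{W} and Kreck \cite{Kr}. For (4) without Whitehead torsion, see Ranicki \cite[Chapter 11]{Ra}. Surgeries are done in the interior, and the core of the handle of a $B$-surgery on a $j$-sphere represents an element of $\pi_{j+1}(B,M)$.

\begin{lemma}\label{surg}
Let $M$ be a connected $d$-dimensional $B$-manifold.
\begin{enumerate}
\item[(1)] If $2j\leq d$ and $B$ has finite $j$-skeleton, then finitely many $B$-surgeries on spheres of dimension less than $j$ make $M\to B$ $j$-connected. If the map is already $(j-1)$-connected, disjoint $(j-1)$-spheres suffice.
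\item[(2)] If $2j<d$, every finite family in $\pi_{j+1}(B,M)$ is represented by $B$-surgeries on disjoint $j$-spheres.
\item[(3)] If $d=2m\geq6$ and $M\to B$ is $m$-connected, a finite family in $Q(M)$ is so represented if and only if $\lambda$ and $\mu$ vanish on it.
\item[(4)] If $d=2m-1\geq5$ and $M$ is closed, every $(-1)^m$-quadratic form on a finitely generated free $\Z[\pi_1M]$-module is the kernel form of a normal map $(T;M,M')\to M\times[0,1]$. Here $T$ is obtained from $M\times[0,1]$ by attaching $m$-handles along null-homotopic spheres. If the form is nonsingular, $M'\to M$ is a homotopy equivalence.
\end{enumerate}
\end{lemma}

Singular forms in (4) are realized by the same construction as nonsingular ones; see \cite[Section 1]{CS}.

\subsection{Hyperbolic forms over the integers}

Let $\varepsilon=\pm1$. An $\varepsilon$-quadratic form over $\Z$ consists of an $\varepsilon$-symmetric form $\lambda$ and a quadratic refinement $\mu$. If $\varepsilon=1$ then $\mu(x)=\lambda(x,x)/2\in\Z$, and if $\varepsilon=-1$ then $\mu$ takes values in $\Z/2$. A submodule is \emph{isotropic} if $\lambda$ and $\mu$ vanish on it. A \emph{lagrangian} of a nonsingular form is an isotropic direct summand of half rank. Every lagrangian has a lagrangian complement, and this remains true over a subring of $\Q$. By the classification through the signature and the Arf invariant, the orthogonal complement of a hyperbolic form in a hyperbolic form is hyperbolic.

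For $\varepsilon=1$ the next lemma is a form of the known uniqueness of primitive embeddings (see \cite{LP}). We give a proof for both signs.

\begin{lemma}\label{alg}
Let $P$ be a hyperbolic $\varepsilon$-quadratic form of rank $2r$ over $\Z$, and let $V$ be a direct summand of the group $P$, of rank $s$. Assume that $s<r$, or that $s=r$ and $\varepsilon=-1$. Then there is an isotropic $L\subset P$ such that $\lambda:V\times L\to\Z$ is perfect. In particular $V\oplus L$ is hyperbolic.
\end{lemma}

\begin{proof}
We use induction on $s$. Write $V=V'\oplus\Z v$ and choose $L'$ for $V'$. Put $P_1=V'\oplus L'$ and $P_2=P_1^\perp$. Then $P_2$ is hyperbolic of rank at least $2$, and at least $4$ if $\varepsilon=1$. Changing $v$ by an element of $V'$, we have $v=v_1+v_2$ with $v_1\in L'$ and $v_2\in P_2$.

We first make $v_2$ primitive. Let $d$ be the greatest common divisor of the coordinates of $v_1$. Choose $y\in P_1$ with $\lambda(y,V')=0$ and $\lambda(y,v_1)=d$. Let $e_i,f_i$ be a hyperbolic basis of $P_2$. For $j\in\Z$ and an integer $c$ representing $\mu(jy)$, the transvection
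\[
\tau(z)=z+\lambda(jy,z)f_1-\varepsilon\lambda(f_1,z)jy-c\lambda(f_1,z)f_1
\]
is an isometry fixing $V'$. The $P_2$-component of $\tau(v)$ is $v_2+(jd-c\lambda(f_1,v_2))f_1$. If $v_2=0$, then $d=1$ and we take $j=1$. Otherwise relabel the basis so that the $e_1$-coordinate of $v_2$ is nonzero. Let $b$ be its $f_1$-coordinate and $g\neq0$ the greatest common divisor of its other coordinates. As $v$ is primitive, $\gcd(g,b,d)=1$, so $\gcd(g,b+jd)=1$ for some $j$. Since $g$ divides $\lambda(f_1,v_2)$, the $P_2$-component of $\tau(v)$ is primitive. We replace $V$ by $\tau(V)$.

Next we find $x\in P_2$ with $\mu(x)=0$ and $\lambda(x,v_2)=1$. If $\varepsilon=1$, the isometries of $P_2$ are transitive on primitive vectors of a given square \cite{W62}. We may then assume $v_2=e_1+\mu(v_2)f_1$ and take $x=f_1$. If $\varepsilon=-1$, take any $x$ with $\lambda(x,v_2)=1$, and suppose $\mu(x)=1$. If $\mu(v_2)=0$, replace $x$ by $x+v_2$. If $\mu(v_2)=1$, the plane $\langle x,v_2\rangle$ has Arf invariant one. Its orthogonal complement in $P_2$ then contains some $z$ with $\mu(z)=1$, and we replace $x$ by $x+z$.

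Now $L=L'\oplus\Z x$ is isotropic, and its pairing with $V$ is block triangular with invertible diagonal blocks.
\end{proof}

\begin{lemma}\label{fill}
Let $m\geq2$ and $N=\#_r(S^m\times S^m)$. Give $N$ a stable framing for which the standard basis of $H_m(N;\Z)$ is hyperbolic, and let $L$ be a lagrangian. Then $N$ is the framed boundary of a simply connected manifold $U_L$ with $H_q(U_L,N;\Z)=0$ for $q\leq m$ and $\ker(H_m(N;\Z)\to H_m(U_L;\Z))=L$.
\end{lemma}

\begin{proof}
If $m\geq3$, framed surgery on a basis of $L$ turns $N$ into a framed homotopy sphere. This sphere is a framed boundary whenever $N$ is, and then it bounds a contractible framed manifold by \cite[Theorem 6.6]{KM}. Take for $U_L$ the union of that manifold with the trace. We use the lemma only when $N$ is a framed boundary, and include this as part of the hypothesis on the framing.

If $m=2$, every isometry of $H_2(N;\Z)$ is induced by a diffeomorphism \cite{W64}. The isometries are transitive on lagrangians, so we take $U_L=\natural_r(S^2\times D^3)$ with a suitable identification of its boundary. The framings agree because $\pi_2(SO)=\pi_4(SO)=0$.
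\end{proof}

\section{Proof of Theorem \ref{low}}

As in \cite{Ye}, we first attach handles to obtain the required connectivity, and then use density to remove the unwanted homology. The following lemma identifies that homology.

\begin{lemma}\label{stable}
Let $(W';X,X')$ be a $B$-cobordism with handles of index at most $k$, such that $W'\to B$ is $k$-connected. Then
\[
F=\ker\big(H_k(W',X;R)\to H_k(B,X;R)\big)
\]
is stably free if and only if $\partial C_{k+1}$ is.
\end{lemma}

\begin{proof}
Let $D_*=C_*(W',X;R)$, and let $E_*$ be the cone of the induced map $g:D_*\to C_*$. In degrees at most $k$ it is exact and consists of finitely generated free modules. Hence $S=\ker(E_k\to E_{k-1})$ is stably free. Since $F=\{z\in D_k:\partial z=0,\ g(z)\in\partial C_{k+1}\}$, there is an exact sequence
\[
0\to F\to\partial C_{k+1}\oplus D_k\to S\to0.
\]
It splits, which proves the lemma.
\end{proof}

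\begin{proof}[Proof of Theorem \ref{low}]
Homology has coefficients $R$ unless others are shown. Suppose that $W$ is obtained by attaching $(k+1)$-handles to a cobordism $W'$ as in Lemma \ref{stable}. Then $W\to B$ is $k$-connected, and
\[
0\to H_{k+1}(W,X)\to H_{k+1}(W,W')\xrightarrow{\ \partial\ }H_k(W',X)\to H_k(W,X)\to0
\]
is exact. So the homology conditions in (ii) hold if and only if $\partial$ maps the free module $H_{k+1}(W,W')$ isomorphically onto $F$.

If (ii) holds, let $W'$ consist of the handles of index at most $k$. Then $F$ is free, and Lemma \ref{stable} gives (i).

Assume (i). By Lemma \ref{surg}(1) there is a $B$-cobordism $(W';X,X')$ with handles of indices $1,\dots,k$ and with $X'\to B$ $k$-connected. Its dual handles have index at least $n+1-k\geq k+2$. Thus $W'\to B$ is $k$-connected and $H_{k+1}(B,X')\cong H_{k+1}(B,W')$. The module $F$ is stably free. A trivial $k$-handle replaces $F$ by $F\oplus R$, so we may assume that $F$ is free. Lemma \ref{hur} and the sequence of $(B,W',X)$ give a surjection
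\[
H_{k+1}(B,X';\Lambda)\otimes_\Lambda R\to F.
\]
It is still onto if the first factor is replaced by a suitable finitely generated submodule. By density and Lemma \ref{hur}, some finite family in $\pi_{k+1}(B,X')$ maps to a basis of $F$. Attach $(k+1)$-handles along this family, using Lemma \ref{surg}(2). The resulting cobordism $(W;X,Y)$ has the required homology. Its dual handles have index at least $n-k\geq k+1$, so $Y\to B$ is $k$-connected.

Finally, (i) is clear over a principal ideal domain. Suppose that $H_q(C_*)$ is stably free for $q\leq k$, and let $K_q$ be the module of $q$-cycles. The sequences
\[
0\to K_q\to C_q\to\partial C_q\to0,\qquad 0\to\partial C_{q+1}\to K_q\to H_q(C_*)\to0
\]
show by induction that $K_q$ and $\partial C_{q+1}$ are stably free for $q\leq k$.
\end{proof}

\section{Proof of Theorem \ref{even}}

We prove a comparison result in which neither map to $B$ has to be highly connected in homotopy. Case (a) uses the odd-dimensional surgery argument of Kervaire and Milnor \cite{KM}. Cases (b), (c) and (e) are homology versions, for arbitrary $G$, of the theorems of Kreck and Nagy quoted in the introduction. The decomposition of the cobordism used for them is that of \cite[Chapter 6]{W} and \cite{Kr}.

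\begin{proposition}\label{comp}
Let $m\geq2$ and let $B$ have finite $m$-skeleton. Let $X_0,X_1$ be closed connected $B$-cobordant $2m$-manifolds with $\chi(X_0)=\chi(X_1)$ and $H_q(B,X_i;R)=0$ for $q\leq m$. Assume that
\begin{enumerate}
\item[(a)] $R$ is a local ring with involution,
\end{enumerate}
or that $R\subset\Q$ and one of the following holds:
\begin{enumerate}
\item[(b)] $m$ is odd;
\item[(c)] $m$ is even and $\ker(H_m(X_1;\Z)\to H_m(B;\Z))$ contains a hyperbolic plane;
\item[(d)] $m$ is even and $H_m(X_1;R)\to H_m(B;R)$ is injective;
\item[(e)] $m$ is even, $H_m(B;R)$ is torsion-free, and the two forms $H_m(X_i;R)/\mathrm{torsion}$ are isometric over $H_m(B;R)$.
\end{enumerate}
Then some $B$-cobordism between $X_0$ and $X_1$ is an $R$-homology cobordism whose fundamental group maps isomorphically to $G$.
\end{proposition}

\begin{proof}
Choose a $B$-cobordism $(W;X_0,X_1)$ with $W\to B$ $m$-connected. By Lemma \ref{hur} and duality, $H_q(W,X_i;R)=0$ unless $q=m$ or $m+1$. Moreover $\chi(W,X_i)=0$.

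\emph{Step 1: local rings.} Let $D$ be the residue skew field of $R$. The hypotheses pass from $R$ to $D$, and a finite free $R$-complex is acyclic if it is acyclic over $D$. So we use coefficients $D$ in this step. The space $H_{m+1}(W,X_0)$ is dual to $H_m(W,X_1)$. Hence $H_m(W,X_0)$ and $H_m(W,X_1)$ have the same dimension $d$.

Suppose $d>0$. By Lemma \ref{hur}, the kernels of the two maps $\pi_{m+1}(B,W)\to H_m(W,X_i)$ are proper subgroups. A group is not a union of two proper subgroups, so some $x$ lies in neither kernel. Do $B$-surgery on $x$. Write $W'$ for the result and $W_0$ for the complement of the open tube. The map
\[
H_{m+1}(W,X_0)\to H_{m+1}(W,W_0)=D
\]
is intersection with $x$. It is onto, because $x\neq0$ in $H_m(W,X_1)$. Therefore $H_m(W_0,X_0)\cong H_m(W,X_0)$, and $H_m(W',X_0)\cong H_m(W,X_0)/xD$ has dimension $d-1$. The trace is obtained from each of $W$ and $W'$ by attaching an $(m+1)$-cell, so $W'\to B$ is again $m$-connected. Induction on $d$ proves case (a).

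\emph{Step 2: reduction to a lagrangian.} From now on $R\subset\Q$, and homology has coefficients $R$ unless others are shown. Choose a finite nonempty family in $\pi_{m+1}(B,W)$ whose images generate $\ker(H_m(W;\Z)\to H_m(B;\Z))$. Represent it by Lemma \ref{surg}(2) and join the tubes. This gives
\[
U=\natural_r(S^m\times D^{m+1})\subset\operatorname{int}W,\qquad N=\partial U,\qquad W_0=W-\operatorname{int}U.
\]
The $B$-structure of $U$ extends over the surgery handles, and their union with $U$ is contractible. We may therefore assume that $U$ maps to a point of $B$, so that its $B$-structure is a framing. For this framing $N$ is a framed boundary and the standard basis of $P=H_m(N;\Z)$ is hyperbolic.

The groups $H_q(W,W_0)=H_q(U,N)$ vanish for $q\leq m$, and $P\to H_m(U;\Z)$ is onto. Together with the choice of $U$, this shows that
\begin{equation}\label{exact}
P\to H_m(W_0;\Z)\to H_m(B;\Z)
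\end{equation}
is exact. It also shows that $H_q(W_0,X_i)=0$ for $q<m$ and that $P\otimes R\to H_m(W_0,X_i)$ is onto. Put
\[
V=\ker\big(P\otimes R\to H_m(W_0,X_1)\big).
\]
By duality and excision, $H_m(W_0,X_1)\cong H^{m+1}(W,X_0\sqcup U)$. We have $H_m(W,X_0\sqcup U)=0$ and an exact sequence
\[
0\to H_{m+1}(W,X_0)\to H_{m+1}(W,X_0\sqcup U)\to R^r\to H_m(W,X_0)\to0.
\]
Since $\chi(W,X_0)=0$, the universal coefficient theorem shows that $H_m(W_0,X_1)$ is free of rank $r$. Hence $V$ is a direct summand of rank $r$. So is $V\cap P$ in $P$.

Suppose that a lagrangian $L\subset P$ satisfies
\begin{equation}\label{compl}
P\otimes R=V\oplus(L\otimes R).
\end{equation}
Form the $B$-cobordism $W'=W_0\cup_NU_L$ by Lemma \ref{fill}. Van Kampen's theorem gives $\pi_1(W')=G$. We have $H_q(W',X_i)=0$ for $q<m$, and hence for $q>m+1$. By (\ref{compl}), $H_m(W',X_1)=0$. The remaining module $H_{m+1}(W',X_1)\cong H^m(W',X_0)$ is torsion-free, and it has rank zero because $\chi(W',X_1)=0$. Thus $W'$ is an $R$-homology cobordism.

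It remains to find $L$. An isotropic submodule that pairs perfectly with $V$ is a complement of $V$. If $m$ is even, it is enough to find such a submodule in $P\otimes R$, since we can intersect it with $P$.

\emph{Step 3: finding the lagrangian.} In case (b), apply Lemma \ref{alg} to $V\cap P$. In the other cases we use the fact that the intersection form of $\partial W_0=X_0\sqcup X_1\sqcup N$ vanishes on the kernel of $H_m(\partial W_0)\to H_m(W_0)$.

In case (c), the exactness of (\ref{exact}) shows that a basis of the given hyperbolic plane is homologous in $W_0$ to two elements of $P$. They lie in $V$ and span a hyperbolic plane $P_0$. Write $V\cap P=P_0\oplus V'$ with $V'\subset P_0^\perp$. The ranks of $V'$ and $P_0^\perp$ are $r-2$ and $2(r-1)$. Lemma \ref{alg} gives an isotropic $L'\subset P_0^\perp$ that pairs perfectly with $V'$. The orthogonal complement of $V'\oplus L'$ in $P_0^\perp$ has a hyperbolic basis $e',f'$. If $e,f$ is a hyperbolic basis of $P_0$, take
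\[
L=L'\oplus\langle e+e',\,f-f'\rangle.
\]

For the last two cases, note that each $v\in V$ is homologous in $W_0$ to a class $\kappa(v)\in H_m(X_1)$ which maps to zero in $H_m(B)$. We have
\begin{equation}\label{kap}
\lambda(v,v')=\pm\lambda(\kappa(v),\kappa(v')).
\end{equation}
In case (d), $\kappa(v)=0$. So $V$ is a lagrangian, and it has a lagrangian complement.

In case (e), let $A\subset H_m(X_0)$ be a complement of the torsion submodule, and lift the isometry to $\theta:A\to H_m(X_1)$. By (\ref{exact}) there is a homomorphism $h:A\to P\otimes R$ such that $h(a)$ is homologous in $W_0$ to $a-\theta(a)$. Then
\begin{gather*}
\lambda(h(a),h(a'))=\pm\big(\lambda(a,a')-\lambda(\theta a,\theta a')\big)=0,\\
\lambda(h(a),v)=\pm\lambda(\theta a,\kappa(v))\qquad(v\in V).
\end{gather*}
The second formula determines $\kappa(v)$ modulo torsion. By (\ref{exact}), $\kappa$ is therefore a homomorphism from $V$ onto
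\[
K=\ker\big(H_m(X_1)/\mathrm{torsion}\to H_m(B)\big).
\]
Write $V=S\oplus V'$ with $S=\ker\kappa$. As $H_m(B)$ is torsion-free, $K$ is a direct summand of the unimodular form $H_m(X_1)/\mathrm{torsion}$. Choose $a_i\in A$ such that the $\theta a_i$ are dual to a basis of $K$. The $h(a_i)$ span an isotropic module $L'$ that pairs perfectly with $V'$. By (\ref{kap}) and the formulas above, $S$ is isotropic and orthogonal to $V'\oplus L'$. Counting ranks, it is a lagrangian of $(V'\oplus L')^\perp$. Let $L''$ be a lagrangian complement of $S$ there. Then $L'\oplus L''$ is the required submodule.
\end{proof}

\begin{proof}[Proof of Theorem \ref{even}]
The necessity of (E) was noted in the introduction. An $R$-homology cobordism over $B$ also induces an isometry as in (iii).

For sufficiency, put $n=2m$ and apply Proposition \ref{comp} with $X_0=X$ and $X_1=Y$. Part (i) is case (a). Part (ii) is case (b) if $m$ is odd. If $m$ is even, then $k>m$ in (ii), and case (d) applies. In (iii), the Euler characteristics of cobordant manifolds have the same parity. So if $\chi(Y)<\chi(X)$, we can make them equal by adding at least one summand $S^k\times S^k$ to $Y$, mapped trivially to $B$. Then case (c) applies. The last assertion is case (e).
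\end{proof}

\section{Proof of Theorem \ref{odd}}

In this section $m\geq3$ and $R$ is a ring with involution. Call a $2m$-dimensional $B$-cobordism \emph{reducible} if $B$-surgeries on disjoint $m$-spheres turn it into an $R$-homology cobordism.

\begin{lemma}\label{red}
Let $(Z;X_0,X_1)$ be a $2m$-dimensional $B$-cobordism such that $Z\to B$ is $m$-connected and $H_q(B,X_i;R)=0$ for $q\leq m$. Then $Q(Z)_R\cong H_m(Z,X_i;R)$ is stably free, and $\lambda$ is nonsingular on it. The cobordism is reducible if and only if $Q(Z)$ has an $R$-lagrangian.
\end{lemma}

\begin{proof}
By Lemma \ref{hur}, both complexes $C_*(Z,X_i;R)$ are exact below degree $m$. They are dual to each other. So each is chain equivalent to a stably free module in degree $m$ (cf.\ \cite[Lemma 2.3]{W}), and the intersection pairing of these two modules is perfect. Both are quotients of $Q(Z)\otimes_\Lambda R$, on which that pairing induces $\lambda$. Hence both kernels equal the radical of $\lambda$.

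Let $\Omega$ be the trace of $B$-surgeries on $x_1,\dots,x_r\in Q(Z)$, and let $Z'$ be the result. Then $H_*(\Omega,X_0;R)$ is the homology of $(x_i):R^r\to Q(Z)_R$, placed in degrees $m+1$ and $m$. Also $H_*(\Omega,Z';R)$ is $R^r$ in degree $m$, and the map from the former to the latter is given by the $\lambda(x_i,-)$, up to sign. Thus $H_*(Z',X_0;R)=0$ exactly when (\ref{lag}) is exact. Now apply Lemma \ref{surg}(3).
\end{proof}

\begin{lemma}\label{glue}
Let $(Z;X,Y)$ and $(T;Y,Y')$ be $2m$-dimensional $B$-cobordisms, and let the maps from $Z$, $T$ and $Y$ to $B$ be $m$-connected. Suppose that $Q_0\subset Q(T)$ maps onto $H_m(T,Y;\Lambda)$. Then $Z\cup_YT\to B$ is $m$-connected, and $Q(Z\cup_YT)$ has an $R$-lagrangian if and only if $Q(Z)\oplus Q_0$ has one.
\end{lemma}

\begin{proof}
Van Kampen's theorem and the Mayer--Vietoris sequence give the connectivity. They also show that $Q(Z)\oplus Q(T)\to Q(Z\cup T)$ is onto. Now $Q(T)$ is generated by $Q_0$ and the image of $H_{m+1}(B,Y;\Lambda)$, and the latter maps into the image of $Q(Z)$. So $Q(Z)\oplus Q_0\to Q(Z\cup T)$ is onto. It preserves $\lambda$ and $\mu$, and hence induces an isomorphism on $(-)_R$. Therefore $R$-lagrangians can be pushed forward and lifted.
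\end{proof}

\begin{proof}[Proof of Theorem \ref{odd}]
Note that $k\geq m$. Suppose that $Q(Z)\oplus Q_0$ has an $R$-lagrangian. Realize $Q_0$ by a cobordism $(T;Y,Y')$ as in Lemma \ref{surg}(4), and map $T$ to $B$ through $Y$. Then $Y'\to B$ is $k$-connected. By Lemmas \ref{red} and \ref{glue}, $Z\cup_YT$ is reducible. Since $m\geq3$, the surgeries preserve the fundamental group, and we obtain a $k$-plus construction.

Conversely, let $(W;X,Y')$ be a $k$-plus construction. Connected sum with $S^m\times S^m$ adds a hyperbolic plane to $Q(Z)$, which can be absorbed in $Q_0$. So we may assume that $Q(Z)_R$ is free. By density, it has a basis represented by $x_1,\dots,x_r\in Q(Z)$. Let $\bar Z$ be the reversed cobordism, whose forms are the negatives of those of $Z$. The elements $(x_i,x_i)$ form an $R$-lagrangian of $Q(Z)\oplus Q(\bar Z)$. By the two lemmas, $Z\cup_Y\bar Z$ is reducible, say by surgery on a union $\Sigma$ of $m$-spheres. Put $T_0=\bar Z\cup_XW$. Then $Z\cup_YT_0$ is reducible by the same surgeries.

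We now improve $T_0$. We have $H_q(B,T_0;R)\cong H_q(B,\bar Z;R)=0$ for $q\leq m$. Theorem \ref{low}, applied in degree $m-1$, changes $T_0$ into $T_1$ with $T_1\to B$ $(m-1)$-connected. The trace is an $R$-homology cobordism relative to the boundary. Further surgeries on disjoint $(m-1)$-spheres give $T_2$ with $T_2\to B$ $m$-connected. All the spheres used have dimension less than $m$, so by general position they miss $\Sigma$.

In particular, the surgeries leading from $T_0$ to $T_1$ can be done after those on $\Sigma$. By excision their trace is still an $R$-homology cobordism. Hence $Z\cup T_1$ is reducible by surgery on $\Sigma$. Surgery on the belt spheres, which have dimension $m$, turns $T_2$ back into $T_1$. So $Z\cup T_2$ is reducible too.

Apply Lemma \ref{red} to $T_2$ with coefficients $\Lambda$. After adding copies of $S^m\times S^m$, which preserves reducibility, the module $H_m(T_2,Y;\Lambda)=Q(T_2)_\Lambda$ is free and its form is nonsingular. Lift a basis to $Q(T_2)$ and let $Q_0$ be its span. Lemmas \ref{red} and \ref{glue} give an $R$-lagrangian of $Q(Z)\oplus Q_0$.
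\end{proof}

\section{Proof of Theorem \ref{sharp}}

The positive assertions follow from Theorems \ref{low} and \ref{even}. Three examples give the negative ones. In all of them $\xi$ is trivial, $G=\Z$ and $\Lambda=\Z[t,t^{-1}]$.

\subsection{Condition (H) does not imply (E)}

Let $4\leq n\leq2k$ and $m=\lceil n/2\rceil$. Put $X=S^1\times S^{n-1}$ and $B=(X\vee S^m)\cup e^{m+1}$, where the cell is attached by $2t-1$ times the class of $S^m$. The inclusion $X\to B$ is an integral homology equivalence, so (H) holds.

Let $\Q_c$ denote $\Q$ with $t$ acting as multiplication by $c$. Then $H_*(B;\Q_2)=0$, while the first nonzero group $H_q(B;\Q_{1/2})$ occurs for $q=m$. Suppose that $Y$ is a closed $n$-dimensional $B$-manifold with $Y\to B$ $m$-connected. Then $H_q(Y;\Q_{1/2})$ vanishes for $q<m$ and is nonzero for $q=m$. By duality with $\Q_2$, it vanishes for $q>n-m$. This is impossible for odd $n$. For even $n$ it gives $\chi(Y)\neq0=\chi(X)$. So (E) fails.

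\subsection{Odd dimensions}

This is the signature obstruction familiar from knot concordance. Let $5\leq n=2m-1<2k$, let $\varepsilon=(-1)^m$, and put $B=Y=S^1\times S^{n-1}$. By Lemma \ref{surg}(4) there is a $B$-cobordism $(Z;X,Y)$ with $Q(Z)=\Lambda^2$ and
\[
\lambda=\begin{pmatrix}s&1\\ \varepsilon&s\end{pmatrix},\qquad s=(t-1)+\varepsilon(t^{-1}-1).
\]
At $t=1$ this matrix is unimodular, and it represents the map $H_{m+1}(B,Z;\Z)\to H_m(Z,X;\Z)$. So $X\to B$ is an integral homology equivalence. Thus (H) and (E) hold.

Evaluate the forms at a point $\omega$ of the unit circle, multiplying by $i$ if $\varepsilon=-1$. The signature of $Q(Z)$ is $0$ near $\omega=1$ and $\pm2$ near $\omega=i$. The signature of a nonsingular form $Q_0$ is constant. An $R$-lagrangian of $Q(Z)\oplus Q_0$ would be linearly independent over $\Lambda$. It would therefore span an isotropic subspace of half dimension for all but finitely many $\omega$, and the total signature would vanish at those points. This is a contradiction. By Theorem \ref{odd}, $X$ has no $k$-plus construction.

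\subsection{The middle dimension and nonlocal rings}

The use of unitary units to distinguish gluings of rank one forms is taken from Crowley--Sixt \cite{CrS} and Conway--Crowley--Powell--Sixt \cite{CCPS}. We choose a form for which there are very few such units.

Let $n=2k$ with $k$ even, and let $R\subset\Q$ be nonlocal. Choose distinct primes $a,b$ that are not units of $R$, with $a$ odd. Put $c=ab$, $j=(1-a)/2$ and
\[
\beta=a+j(1-t),\qquad\gamma=b+(1-bj)(1-t),\qquad p=2c+2-t-t^{-1}.
\]
A direct computation gives $\beta\bar\gamma+\gamma\bar\beta=p$.

Form $B$ from $S^1\vee S^k$ by killing the homotopy groups above degree $k$. Then $\pi_k(B)=\Lambda$, and lifts to $B$ of a map $M\to S^1$ are classified by $H^k(M;\Lambda)$. For a closed $n$-dimensional $B$-manifold $M$, let $v_M\in H_k(M;\Lambda)$ be the Poincar\'e dual of this cohomology class. The map $H_k(M;\Lambda)\to H_k(B;\Lambda)=\Lambda$ is $\lambda(v_M,-)$. The element $\lambda(v_M,v_M)$ is a cup square evaluated on the fundamental class, so it is a $B$-cobordism invariant.

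Let $X=(S^1\times S^{n-1})\#(S^k\times S^k)$, framed as the boundary of a standard handlebody. Let $e,f$ be the standard basis of $H_k(X;\Lambda)$, and map $X$ to $B$ so that $v_X=\beta e+\gamma f$. Then $\lambda(v_X,v_X)=p$. In integral homology $e$ and $f$ map to $b$ and $a$ in $H_k(B;\Z)=\Z$. Hence (H) holds.

To check (E), consider $X\#(S^k\times S^k)$, with new basis elements $e',f'$ and the class $v=v_X+e'$. Surgery on $e'$ shows that it is $B$-cobordant to $X$. The class $E=e-\lambda(v,e)f'$ satisfies $\lambda(v,E)=0$. Represent it by tubing the sphere $e$ to parallel copies of $f'$. This sphere bounds a disc in the framed handlebody in which $e$ and $f'$ bound discs, so it admits a $B$-surgery. It meets $f$ transversally in one point. Therefore the resulting manifold has fundamental group $\Z$, a $(k-1)$-connected universal cover, and $k$-th homotopy group $E^\perp/E$. The class $f'$ survives and maps to $1\in\pi_k(B)$. Thus the resulting map to $B$ is $k$-connected, and (E) holds.

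Now suppose that $(W;X,Y)$ is a $k$-plus construction. Put $P=H_k(Y;\Lambda)$ and $v=v_Y$, so that $\lambda(v,v)=p$. Since $\operatorname{Ext}^q_\Lambda(\Z,\Lambda)=0$ for $q\geq2$, duality and universal coefficients show that $\lambda$ identifies $P$ with its dual. The ring $\Lambda$ is noetherian of global dimension two, so $P$ is projective. Finitely generated projective modules over $\Z[t,t^{-1}]$ are free. The form $P\otimes_\Lambda R=H_k(Y;R)$ is isometric to $H_k(X;R)$. Hence $P$ has rank two, and its determinant, a unit fixed by the involution, is $-1$.

Since $\lambda(v,-)$ is onto, $P$ has a basis $y,z$ with $\lambda(v,y)=1$ and $\lambda(v,z)=0$. Then $v=py+uz$ for some $u\in\Lambda$. The Gram determinant of $v,z$ is $p\lambda(z,z)=-p^2$, so $\lambda(z,z)=-p$. Taking the square of $py=v-uz$ gives
\begin{equation}\label{pell}
p\,\lambda(y,y)=1-u\bar u.
\end{equation}
Now $\Lambda/(p)=\Z[\sqrt{c^2+2c}]$, with $t=c+1+\sqrt{c^2+2c}$, and the involution is Galois conjugation. The pair $(c+1,1)$ is the fundamental solution of the corresponding Pell equation. So the elements of norm one are the $\pm t^l$, and $u\equiv\pm t^l\pmod p$. Adding a multiple of $z$ to $y$ and multiplying $z$ by a unit, we may assume $u=1$. Then (\ref{pell}) gives $\lambda(y,y)=0$.

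Thus $H_k(Y;R)$ contains a class of square zero that maps to a generator of $H_k(B;R)=R$. The cobordism $W$ transports it to such a class in $H_k(X;R)$. But the classes of square zero there are the multiples of $e$ and the multiples of $f$, and they map into $bR$ and $aR$. This contradiction completes the proof of Theorem \ref{sharp}. \qed

\section{Applications}

\subsection{Prescribing the fundamental group}

In this subsection and the next, $X$ is a closed connected oriented manifold, $G$ is finitely presented, and $\alpha:\pi=\pi_1(X)\to G$ is a homomorphism with $H_1(\alpha;R)$ injective and $H_2(\alpha;R)$ surjective. If $2$ is a unit of $R$, put $B=BG\times BSO$. Otherwise assume that $X$ is spin and put $B=BG\times BSpin$. Let $\xi$ be the universal bundle. Then $B$-cobordism means oriented, respectively spin, cobordism over $BG$.

We can choose $B$ with finite $2$-skeleton, and $H_q(B;R)=H_q(G;R)$ for $q\leq2$. Since $H_2(X;R)\to H_2(\pi;R)$ is onto, we get
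\begin{equation}\label{two}
H_1(B,X;R)=H_1(G,\pi;R),\qquad H_2(B,X;R)=0.
\end{equation}
Theorem \ref{low} with $k=2$ now gives Ye's theorem, with no condition on $\alpha(\pi)$.

\begin{corollary}\label{ye}
Let $\dim X\geq5$ and let $R$ be finitely $G$-dense. Assume that $R$ is a principal ideal domain or that $H_1(G,\pi;R)$ is stably free. Then there is a cobordism $(W;X,Y)$ realizing $\alpha$, with handles of indices $1,2,3$, such that $\pi_1(Y)\cong\pi_1(W)\cong G$ and $H_q(W,X;R)=0$ for $q\geq2$.
\end{corollary}

\subsection{Smooth four-manifolds}

Let $\dim X=4$. Define $\chi_{\min}$ to be the least Euler characteristic of a closed connected $B$-manifold that is $B$-cobordant to $X$ and whose fundamental group maps isomorphically to $G$. Such manifolds exist by Lemma \ref{surg}(1), and their Euler characteristics are at least $2-2b_1(G)$. This is the Hausmann--Weinberger invariant of $G$, restricted to one bordism class.

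\begin{corollary}\label{four}
Let $\dim X=4$, let $R$ be constant, and let $d$ be the rank of the cokernel of $H_1(\alpha;R)$. If the conclusion of Corollary \ref{ye} holds for a $B$-cobordism $W$, then
\[
\chi(X)-2d\geq\chi_{\min}.
\]
Conversely, such a smooth $B$-cobordism exists if this inequality holds and $R$ is $\Z/p$, $\Z_{(p)}$ or $\Q$. It exists for every constant $R$ if the inequality is strict.
\end{corollary}

\begin{proof}
Such a cobordism has $\chi(W)=\chi(X)-d$, so $\chi(Y)=\chi(X)-2d$. This proves the inequality.

For the converse, apply Theorem \ref{low} with $k=1$ to get $(W_0;X,X_0)$. By (\ref{two}) and the sequence of the triple, $H_q(B,W_0;R)=0$ for $q\leq2$. The dual handles of $W_0$ have index at least three, so also $H_q(B,X_0;R)=0$ for $q\leq2$. Moreover $\chi(X_0)=\chi(X)-2d$.

Take a manifold realizing $\chi_{\min}$, and add copies of $S^2\times S^2$ to get $Y$ with $\chi(Y)=\chi(X_0)$. Applying (\ref{two}) to $Y$ gives $H_q(B,Y;R)=0$ for $q\leq2$. Case (a) or (c) of Proposition \ref{comp} gives an $R$-homology cobordism $(W_1;X_0,Y)$ with fundamental group $G$. Then $W=W_0\cup W_1$ has the required fundamental group and homology. The pair $(W,Y)$ is $1$-connected, so $W$ can be built from $Y$ with handles of indices $2,3,4$ \cite{W71}. The dual handles have indices $3,2,1$.
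\end{proof}

For example, suppose that $X$ bounds over $B$ and that $G$ has a presentation with $g$ generators and $r$ relations. The boundary of a framed five-dimensional thickening of the presentation complex shows that $\chi_{\min}\leq2(1-g+r)$. So the construction is possible as soon as $\chi(X)-2d>2(1-g+r)$, however complicated $\pi$ may be.

\subsection{Homology spheres and zero-in-the-spectrum examples}

For $k=2$, the first statement below goes back to Kervaire \cite{Ke} and Ye \cite{Ye}. The second goes back, for $k=2$ and $n\geq6$, to Farber--Weinberger \cite{FW} and Higson--Roe--Schick \cite{HRS}.

\begin{corollary}\label{zero}
Let $k\geq2$ and $n\geq2k+1$, and suppose that $BG$ has finite $k$-skeleton.
\begin{enumerate}
\item[(i)] Let $R$ be constant. There is an $R$-homology $n$-sphere with fundamental group $G$ and $(k-1)$-connected universal cover if and only if $H_q(G;R)=0$ for $1\leq q\leq k$.
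\item[(ii)] Let $R=C^*_{\mathbb R}(G)$ and assume $H_q(G;R)=0$ for $0\leq q\leq k$. Then some closed $n$-manifold $Y$ with fundamental group $G$ and $(k-1)$-connected universal cover has $H_*(Y;R)=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Necessity in (i) holds because the classifying map of the universal cover is $k$-connected. For the rest, apply Theorem \ref{low} to $X=S^n$ and $B=BG$, with $\xi$ trivial. In (i), condition (H) holds, and $Y$ is $R$-homology cobordant to $S^n$.

In (ii), the only nonzero module $H_q(B,X;R)$ with $q\leq k$ is $H_1(B,X;R)\cong H_0(X;R)=R$. So the theorem applies, and $H_*(W,X;R)$ is concentrated in degree one, where it maps isomorphically to $H_0(X;R)$. Hence $W\cup_XD^{n+1}$ is $R$-acyclic. By duality, so is its boundary $Y$.
\end{proof}

\end{document}
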